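\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathrm{Gl}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\pr}{pr}
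\DeclareMathOperator{\sign}{sign}

\title{Flat co-Riemannian Structures on Smooth Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stacey showed that the space of smooth loops in an oriented manifold $M$ has a nuclear, locally equivalent co-Riemannian structure with structure group $\gl_\res$.
We prove that such a structure can always be chosen \emph{flat}, without enlarging the structure group of the tangent bundle.
For closed $M$ we also determine exactly when a rotation-invariant co-Riemannian structure can be involutive, have a Levi-Civita connection, or be flat.
\end{abstract}

\section{Introduction}

A \emph{co-Riemannian structure} on the loop space $LM=C^\infty(S^1,M)$ is a smooth bundle of Hilbert spaces $E\to LM$, with a smooth inner product, together with a smooth bundle map $E\to TLM$ which is injective with dense image on each fibre.
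Stacey introduced these structures in \cite{St1} in order to define Dirac operators.
The main theorem of \cite{St2} provides one which is nuclear and locally equivalent, with structure group $\gl_\res$.

That theorem makes the Hilbert subspaces constant by a change of frame.
We ask whether the same can be done by a change of coordinates, and consider three conditions of increasing strength.
The structure is \emph{involutive} if the smooth local sections of $E$ are closed under the Lie bracket.
A \emph{Levi-Civita connection} is a torsion-free connection on $TLM$ which restricts to a smooth metric connection on $E$.
The structure is \emph{flat} if $LM$ has an atlas in which $E$ and its inner product are both constant.

\begin{theorem}\label{th:flat}
Let $M$ be an orientable manifold of finite dimension $n$.
Then $LM$ admits a \emph{flat}, nuclear, locally equivalent co-Riemannian structure with structure group $\gl_\res$.
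In particular, this structure is involutive and has a Levi-Civita connection.
\end{theorem}

Let us spell this out.
There is a fixed Hilbert space $H\subseteq L\R^n$ whose inclusion is nuclear.
The bundle $TLM$ has local trivialisations \emph{for its standard structure group} $L\gl_n$ in which $E$ is $H$, and the transition functions act on $H$ through $\gl_\res$.
This much is the conclusion of \cite[Theorem~1.1]{St2}.
In addition, there is a local diffeomorphism from $LM$ to a Fr\'echet space under which the same $E$, with its inner product, is the pull-back of a constant structure.
The content of the theorem is that both descriptions hold at once.
As in \cite{St2}, the inner product reduces the structure group of $E$ to $O_\res$, and the polarisation is topologically the usual one (Proposition~\ref{prop:pol}).
Orientability is just the condition for $TLM$ to have structure group $L\gl_n$; the construction in \cite{St2} uses it too.

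Stacey's structure is invariant under rotation of loops, and that of Theorem~\ref{th:flat} is not.
Our second theorem shows that this is unavoidable, and says exactly what can be combined with invariance.

\begin{theorem}\label{th:equiv}
Let $M$ be a closed orientable manifold.
Then $LM$ admits an $S^1$-invariant co-Riemannian structure which
\begin{enumerate}
\item is involutive if and only if $TM\otimes\C$ has a flat connection;
\item has a Levi-Civita connection if and only if $TM\otimes\C$ has a flat unitary connection;
\item is flat if and only if $M$ has a flat Riemannian metric.
\end{enumerate}
Whenever such a structure exists, it can be chosen nuclear and locally equivalent with structure group $\gl_\res$.
In (2) and (3) its Levi-Civita connection can be taken to be a $\gl_\res$-connection.
\end{theorem}

A stably parallelisable manifold has trivial complexified tangent bundle, and a flat bundle has no real Chern classes.
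This gives the following.

\begin{corollary}
Let $M$ be closed and orientable.
If $M$ is stably parallelisable then $LM$ has an $S^1$-invariant, nuclear, locally equivalent co-Riemannian structure with a Levi-Civita connection.
If some real Pontryagin class of $M$ is non-zero then no $S^1$-invariant co-Riemannian structure on $LM$ is involutive; in particular, that of \cite{St2} is not.
\end{corollary}

The flat connection of Theorem~\ref{th:flat} is not claimed to be an $L\gl_n$-connection, nor to preserve the polarisation.

\medskip

The proof of Theorem~\ref{th:flat} has three stages.
Section~\ref{sec:linear} defines $H$ by means of wavelets and studies multiplication on it.
Section~\ref{sec:local} builds a loop from an analytic loop by one small displacement at each dyadic scale.
The displacements depend linearly on a parameter $u$, and we arrange that the loop determines $u$ up to an element of $H$.
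The directions in which $u$ changes by an element of $H$ make up $E$, and the derivative of the composite displacement supplies the frames.
Section~\ref{sec:global} glues the local parameters to a Fredholm map, shows that its index bundle vanishes, and removes its singularities.

Theorem~\ref{th:equiv} is proved independently in Section~\ref{sec:equiv}, and there the inner product has a simple formula.
We find a closed $1$-form $\Theta$ on $M$, with values in a flat bundle, which identifies that bundle with $TM\otimes\C$.
For a vector field $X$ along a loop we continue $\Theta(X)$ holomorphically outwards from the unit circle and, for a fixed $r>1$, put
\begin{equation}\label{eq:norm}
 \|X\|^2=\int_0^1 \bigl|\Theta(X)(re^{2\pi it})\bigr|^2\,dt .
\end{equation}

\subsection{Acknowledgements and History}

The closest earlier work is \cite{St1,St2}, which grew out of the study of Fourier decompositions of loop bundles \cite{CS}.
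The Hilbert subspaces of \cite{St2} are defined by parallel transport.
So are the Bismut tangent spaces of stochastic analysis, whose failure to be involutive in the presence of curvature is well known; see \cite{EL}.
Atlases whose transition maps differ from the identity by maps into a Hilbert subspace go back to Kuo \cite{Kuo}.

Several of our tools are borrowed.
Lemma~\ref{lem:para} is a form of Bony's paraproduct estimate \cite{Bony}, and the use of such estimates in place of the Nash--Moser theorem is due to H\"ormander \cite{Hor}.
Multiscale expansions of manifold-valued curves appear in \cite{UR}.
Lemma~\ref{lem:frozen} is an Eilenberg swindle carried out on a tree.
Section~\ref{sec:global} is in the tradition of Elworthy--Tromba \cite{ET} and Eells--Elworthy \cite{EE}.
Section~\ref{sec:equiv} uses a variant of Birkhoff factorisation, Gromov's $h$-principle \cite{Gro}, and Bott's connection on the normal bundle of a foliation \cite{Bott}.
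Freed \cite{Freed} made a related use of Toeplitz operators to put Fredholm structures on loop groups.

\subsection{Notation}

We write $S^1=\R/\Z$ and $z=e^{2\pi it}$.
The manifold $M$ is connected, second countable, without boundary, and of dimension $n\ge1$.
Smoothness is meant as in \cite{KM}.
The group $\gl_\res$ consists of the invertible operators on $L^2(S^1,\R^n)$ whose commutator with $\cJ\colon z^k\mapsto i\sign(k)z^k$ is Hilbert--Schmidt.
It contains $L\gl_n$ \cite[\S6.3]{PS}.
It acts on a weighted version of $L^2$ through the diagonal isometry which removes the weights.

A Levi-Civita connection is unique if it exists: the Koszul formula determines it on sections of $E$, and $E$ is dense.
Local Levi-Civita connections therefore glue.

We shall often use the fact that a locally bounded map into a complex Hilbert space is holomorphic if its coefficients in an orthogonal basis are.

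\section{The Linear Case}\label{sec:linear}

In this section we choose the model Hilbert space.
Its weights grow slowly enough that multiplication by a loop is diagonal to leading order.

\subsection{Wavelets}

We use Meyer's functions \cite[Chapter~3]{Mey}.
These are real Schwartz functions $\varphi$ and $\psi$, with Fourier transforms supported in $|\nu|\le2/3$ and in $1/3\le|\nu|\le4/3$ respectively, such that the functions $\varphi(t-m)$ and $2^{j/2}\psi(2^jt-m)$, for $j\ge0$ and $m\in\Z$, form an orthonormal basis of $L^2(\R)$, and
\begin{equation}\label{eq:parseval}
 |\hat\varphi(\nu)|^2+\sum_{j\ge0}|\hat\psi(2^{-j}\nu)|^2=1\qquad(\nu\in\R).
\end{equation}
For a binary word $I$ of length $|I|=j\ge0$, let $t_I\in[0,1)$ have binary expansion $0.I$, and put
\[
 \psi_I(t)=2^{j/2}\sum_{l\in\Z}\psi\bigl(2^j(t+l-t_I)\bigr).
\]
We call $j$ the \emph{level} of $\psi_I$.
The constant function $1$ is counted as a further wavelet of level $0$, located at $t=0$.
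Together these form an orthonormal basis of $L^2(S^1)$.
We write $u_I$ for the coefficients of $u$ and $Q_j$ for the projection onto level $j$.

Let $\Sigma_j=\{t\in\C/\Z:|\im t|\le2^{-j}\}$.
By the Paley--Wiener theorem, on $\Sigma_j$ we have
\begin{gather}
 |\psi_I(t)|+2^{-j}|\psi_I'(t)|\le C2^{j/2}\bigl(1+2^jd(t,t_I)\bigr)^{-3},\label{eq:decay}\\
 |Q_ju|+2^{-j}|(Q_ju)'|\le C2^{j/2}\|Q_ju\|_{L^2}.\label{eq:bern}
\end{gather}

\begin{defn}
For $s\ge0$ let $W_s$ and $H_s$ be the Hilbert spaces with squared norms
\[
 \|u\|_s^2=\sum_j4^{sj}\|Q_ju\|_{L^2}^2
 \quad\text{and}\quad
 \sum_j4^{sj}(j!)^2\|Q_ju\|_{L^2}^2 .
\]
Put $H=H_0$, and let $\Lambda\colon H\to L^2$ be the isometry which multiplies level $j$ by $j!$.
The same letters are used for vector-valued and complex-valued loops.
\end{defn}

The space $W_s$ is the Sobolev space of order $s$, so $H$ is a dense subspace of the smooth loops.
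The inclusion is nuclear: the orthonormal basis vector $\psi_I/j!$ is $4^{-j}$ times a member of a bounded set of smooth loops, and $\sum_I4^{-|I|}<\infty$.

\subsection{Multiplication}

For a bounded matrix function $a$ on $[0,1)$, let $D_a$ replace each coefficient $u_I$ by $a(t_I)u_I$.
It has norm at most $\sup|a|$ on all of our spaces, it commutes with $\Lambda$, and $D_aD_b=D_{ab}$.

\begin{defn}
An operator is \emph{minor} if it is bounded $H\to H_{3/4}$ and bounded $W_s\to W_{s+3/4}$ for every $s\ge0$.
A sequence $(a_j)_{j>N}$ of matrix functions is \emph{admissible}, with limit $a$ and constant $\kappa$, if $a_j$ is holomorphic with $|a_j|+|a_j'|\le\kappa$ on $\Sigma_j$, and $|a_j-a|\le\kappa2^{-j}$ on $S^1$.
\end{defn}

A minor operator is Hilbert--Schmidt on $H$, since the inclusion $H_{3/4}\to H$ is.

\begin{lemma}\label{lem:para}
For an admissible sequence, the operator $\sum_{j>N}(a_j-D_a)Q_j$ is minor.
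Each of its bounds is at most $\kappa$ times a constant independent of $N$ and of the sequence.
\end{lemma}

\begin{proof}
Let $f=(a_j-D_a)Q_ju=\sum_{|I|=j}\bigl(a_j-a(t_I)\bigr)u_I\psi_I$.
On $\Sigma_j$ we have $|a_j(t)-a(t_I)|\le\kappa2^{-j}(1+2^jd(t,t_I))$, so by \eqref{eq:decay}
\[
 |f(t)|\le C\kappa2^{-j/2}\sum_{|I|=j}|u_I|\bigl(1+2^jd(t,t_I)\bigr)^{-2}.
\]
By Cauchy--Schwarz, the $L^2$-norm of $f$ on each horizontal circle of $\Sigma_j$ is at most $C\kappa2^{-j}\|Q_ju\|_0$.
Now $f$ is holomorphic, and level $i\ge1$ involves only frequencies of modulus at least $2^i/3$.
Hence
\[
 \|Q_if\|_0\le C\kappa\,2^{-j}\exp(-2^{i-j})\,\|Q_ju\|_0 .
\]
With $l=i-j$, the $(i,j)$ block of our operator $W_s\to W_{s+3/4}$ thus has norm at most $C\kappa2^{-j/4}2^{(s+3/4)l}\exp(-2^l)$.
This is summable over $j\ge0$ and $l\in\Z$.
For $H\to H_{3/4}$ there is a further factor $i!/j!$.
It is at most $1$ if $l\le0$, and otherwise at most
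\[
 (j+l)^l\le\exp\bigl(2l^2+\log^2(1+j)\bigr)\le C2^{j/8}\exp(2l^2).
\]
The sum still converges.
\end{proof}

\begin{proposition}\label{prop:mult}
If $a$ is a Lipschitz loop then $a-D_a$ is Hilbert--Schmidt on $L^2$.
The space $H$ is an algebra, and $\Lambda^\theta a\Lambda^{-\theta}-D_a$ is a Hilbert--Schmidt operator on $L^2$ depending continuously on $(a,\theta)\in H\times[0,1]$.
In particular the subgroup $\gl_n(H)$ of $L\gl_n$ acts on $H$ through a smooth homomorphism to $\gl_\res$.
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, $\|(a-D_a)\psi_I\|_0\le C2^{-|I|}\operatorname{Lip}(a)$, which gives the first claim.

Let $a\in H$.
By \eqref{eq:bern} the sequence $a_j=Q_{\le j}a$ is admissible with limit $a$ and constant $C\|a\|_2$.
So $a-D_a$ is the sum of a minor operator and the operator
\[
 \psi_I\mapsto\sum_{i>|I|}\psi_I\,Q_ia .
\]
The constant sequence $(\psi_I)_{i>|I|}$ is admissible with constant $C2^{3|I|/2}$, so by Lemma~\ref{lem:para} the right-hand side has $H$-norm at most $C2^{3|I|/2}\|a\|_H$.
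As $\sum_j16^j/(j!)^2<\infty$, the operator $a-D_a$ is Hilbert--Schmidt on $H$ with norm at most $C\|a\|_H$.

This deals with $\theta=0$ and $\theta=1$.
For other $\theta$ each matrix entry is dominated by the larger of the corresponding entries at the end points, and continuity follows by dominated convergence.
Finally $a\mapsto\Lambda a\Lambda^{-1}-a$ is a bounded linear map into the Hilbert--Schmidt operators, which gives the last claim.
\end{proof}

\section{The Local Case}\label{sec:local}

In this section we construct the bundle $E$, together with charts in which it is constant.
The inner product is left to Section~\ref{sec:global}.

\subsection{Displacements}

By Whitney \cite{Whi} we may take $M$ to be a closed real analytic submanifold of some $\R^d$, and every continuous map from $M$ to a Euclidean space can be approximated in the fine topology by analytic maps.
We give $M$ the induced metric and write $\pi$ for the nearest point projection.

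\begin{lemma}
There are an analytic orthogonal splitting $TM\oplus TM=\xi\oplus\eta$ and an analytic isometry
$\tau\colon M\times\R^{3n}\to\xi\oplus\eta\oplus\eta$.
\end{lemma}

\begin{proof}
Over a complex of dimension at most $n$, every bundle has a stable inverse of rank $n$, every bundle of rank $n$ embeds in every bundle of rank $2n$, and every stably trivial bundle of rank greater than $n$ is trivial \cite[Chapters~8 and~9]{Hus}.
Take $\eta\subseteq TM\oplus TM$ of rank $n$ and stably inverse to $TM\oplus TM$.
To make it analytic, approximate its orthogonal projection by an analytic symmetric endomorphism and take a spectral projection.
Put $\xi=\eta^\perp$.
Then $\xi\oplus\eta\oplus\eta$ is trivial; approximate a frame by analytic sections and orthonormalise it.
\end{proof}

Write $\tau=(\tau_*,\tau_0,\tau_1)$, and write the components of these maps in $TM\oplus TM$ as
\[
 \tau_*=(v_0,v_1),\qquad\tau_0=(v_{00},v_{01}),\qquad\tau_1=(v_{10},v_{11}).
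\]
From now on $\omega$ runs over the six binary words of length one or two.
For $c=(c_\omega)\in(\R^{3n})^6$ put
\[
 v(x)c=\sum_\omega v_\omega(x)c_\omega,\qquad \mu(x,c)=\pi\bigl(x+v(x)c\bigr).
\]
The map $\mu$ is analytic near $c=0$, with $\mu(x,0)=x$ and $\partial_c\mu(x,0)=v(x)$.
Define
\[
 S_\omega\psi_I=\frac{|I|!}{|I\omega|!}\,\psi_{I\omega},\qquad S_\omega1=0,
\]
and for a loop $u$ in $\R^{3n}$ put $Su=(S_\omega u)_\omega$.
These operators are bounded on every $W_s$ and $H_s$.
Our loops will be limits of sequences of analytic loops which satisfy
\begin{equation}\label{eq:rec}
 \gamma_j=\mu(\gamma_{j-1},c_j),\qquad c_j=Q_jSu .
\end{equation}
It is essential that this recursion involves no choice of coordinates.

\subsection{The Charts}

Fix $\gamma_*\in W_3(S^1,M)$.
Take an analytic loop $\beta$ uniformly close to it and an analytic orthonormal frame $e$ of $\beta^*TM$.
Then $(t,y)\mapsto\pi(\beta(t)+e(t)y)$ gives analytic fibre coordinates near the graph of $\gamma_*$, in which nearby loops become loops in $\R^n$.
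In these coordinates $\mu$, $v$, $\xi$, $\eta$ and $\tau^{\pm1}$ also depend on $t$.
For small $\epsilon$ they extend holomorphically, with bounded derivatives, to
\[
 \Omega=\{(t,y,c):|\im t|<\epsilon,\ |y-\gamma_*(\re t)|<\epsilon,\ |c|<\epsilon\}.
\]
We abbreviate $t\mapsto v(t,\gamma(t))$ to $v(\gamma)$.
We shall choose $\epsilon$ small, then a radius $\delta$ small, and then a level $J$ large.
In this subsection constants do not depend on $\delta$ or $J$.

Let $V$ be the finite dimensional space of loops $p$ in $\R^n$ which have no level above $J+1$ and satisfy $(p_{I0},p_{I1})\in\eta(t_I,\gamma_*(t_I))$ for $|I|=J$.
Let $Z_s$ be the space of pairs $\zeta=(p,u)$, where $p\in V$ and $u\in W_s(S^1,\R^{3n})$ has no level below $J$, with the $W_s$-norm on both components.
Define $Z_H$ and $Z_\infty$ in the same way, with $u\in H$ and with $u$ smooth.
We complexify these spaces when convenient.
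For a continuous loop $\gamma$ in $\C^n$ with $|\gamma-\gamma_*|<\epsilon$ put
\[
 \cD_\gamma\zeta=p+\sum_\omega S_\omega D_{v_\omega(\gamma)}u .
\]

\begin{lemma}\label{lem:frozen}
The operator $\cD_\gamma$ is a bijection on coefficient sequences.
Its inverse is bounded $W_{s+1/4}\to Z_s$, is bounded for the norms of $H_s$, and is holomorphic in $\gamma$; the bounds are uniform in $\gamma$ and $J$.
If $\gamma$ is Lipschitz then $\cD_\gamma(0,\cdot)-D_{v(\gamma)}S$ is minor, with bounds controlled by $\operatorname{Lip}(\gamma)$.
\end{lemma}

\begin{proof}
Let $y=\cD_\gamma\zeta$ and $x_I=(t_I,\gamma(t_I))$.
Up to level $J$, $y$ agrees with $p$.
If $I=I'i$ has length $j>J$ then
\[
 (y_{I0},y_{I1})=\frac{\tau_*(x_I)u_I}{j+1}+\frac{\tau_i(x_{I'})u_{I'}}{j(j+1)}\ \in\ \xi(x_I)+\eta(x_{I'}).
\]
If $j=J$ the second term is replaced by $(p_{I0},p_{I1})\in\eta(t_I,\gamma_*(t_I))$.
The two points involved are within $2\epsilon+C2^{-J}$ of each other.
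So the two subspaces are complementary in $\C^{2n}$, with uniformly bounded projections.
Thus an arbitrary $y$ determines $p$ and the three components of $\tau(x_I)u_I$, and hence $u_I$.
In this way $u_I$ is computed from the coefficients $y_{I\omega}$, with factors of size at most $C|I\omega|!/|I|!\le C(j+2)^2$.
The bounds follow.
The last claim holds because $|t_I-t_{I\omega}|\le2^{-|I|}$.
\end{proof}

Let $\cB$ be the ball of radius $\delta$ about $\zeta_*=(Q_{\le J}\gamma_*,0)$ in the complexification of $Z_2$.
For $\zeta=(p,u)\in\cB$ put $\gamma_J=p$, and define $\gamma_j$ for $j>J$ by \eqref{eq:rec}.

\begin{lemma}\label{lem:psi}
For $j>J$ and $t\in\Sigma_j$ we have $(t,\gamma_{j-1}(t),c_j(t))\in\Omega$ and $|\gamma_{j-1}'(t)|\le C$.
On $S^1$ the sequence has a limit $\Psi(\zeta)$, with $|\gamma_j-\Psi(\zeta)|\le C2^{-j}$ and $|\Psi(\zeta)-\gamma_*|\le\epsilon/2$.
The remainder $\cR(\zeta)=\Psi(\zeta)-\cD_{\Psi(\zeta)}\zeta$ satisfies
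\begin{equation}\label{eq:rem}
 \|\cR(\zeta)\|_{s+3/4}\le C_s\|u\|_s\qquad(s\ge0).
\end{equation}
For $s\ge2$ the maps $\Psi\colon\cB\cap Z_s\to W_s$ and $\cR\colon\cB\cap Z_s\to W_{s+3/4}$ are holomorphic.
\end{lemma}

\begin{proof}
By \eqref{eq:bern}, on $\Sigma_{J+1}$ we have $|p'|\le C$ and $|p(t)-\gamma_*(\re t)|\le C(\delta+2^{-J})$, while on $\Sigma_j$
\begin{equation}\label{eq:cj}
 |c_j|\le C\delta2^{-3j/2},\qquad|c_j'|\le C\delta2^{-j/2}.
\end{equation}
As long as the sequence stays in $\Omega$,
\[
 \gamma_j=\gamma_{j-1}+a_jc_j,\qquad a_j=\int_0^1\partial_c\mu(t,\gamma_{j-1},\theta c_j)\,d\theta .
\]
Hence $|\gamma_j-\gamma_{j-1}|\le C\delta2^{-3j/2}$ and $1+|\gamma_j'|\le(1+C2^{-j/2})(1+|\gamma_{j-1}'|)$ on $\Sigma_j$.
The strips decrease, so induction proves the first two sentences.

It follows that $\Psi(\zeta)$ is uniformly Lipschitz and that $(a_j)$ is admissible, with limit $v(\Psi(\zeta))$ and a uniform constant.
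Since $\Psi(\zeta)=p+\sum_{j>J}a_jQ_jSu$, Lemmas~\ref{lem:para} and~\ref{lem:frozen} give \eqref{eq:rem}.
The two maps are therefore locally bounded, and their coefficients are holomorphic because the $\gamma_j$ converge uniformly.
\end{proof}

The inverse of $\cD_\gamma$ loses a little regularity, but $\cR$ gains more.
This allows us to invert $\Psi$ by a contraction.

\begin{proposition}\label{prop:chart}
There is a ball $U$ about $\gamma_*$ in $W_3(S^1,\C^n)$ such that for $\gamma\in U$ the equation $\Psi(\zeta)=\gamma$ has exactly one solution $\zeta(\gamma)=(p(\gamma),u(\gamma))$ with $\|\zeta-\zeta_*\|_2<\delta/2$.
It is real if $\gamma$ is real.
It is holomorphic as a map $U\to Z_2$, and as a map $U\cap W_{s+1/4}\to Z_s$ for $s\ge3$.
\end{proposition}

\begin{proof}
Consider the map $\zeta\mapsto\cD_\gamma^{-1}(\gamma-\cR(\zeta))$ on $\cB$.
As $\cD_\gamma\zeta_*=Q_{\le J}\gamma_*$, the distance in $Z_2$ from its value to $\zeta_*$ is at most
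\[
 C\|\gamma-Q_{\le J}\gamma_*\|_{9/4}+C\|u\|_{3/2},
\]
and $\|u\|_{3/2}\le2^{-J/2}\delta$.
For $J$ large and $U$ small this is less than $\delta/4$.
By Cauchy's estimate the map is then a contraction of the ball of radius $\delta/2$.
It has a unique fixed point there, which is holomorphic in $\gamma$ and real for real $\gamma$.

A solution of $\Psi(\zeta)=\gamma$ is a fixed point, by the definition of $\cR$.
Conversely, a fixed point satisfies $\gamma-\Psi(\zeta)=(\cD_\gamma-\cD_{\Psi(\zeta)})\zeta$.
The supremum norm of the right-hand side is at most $C\|u\|_2\sup|\gamma-\Psi(\zeta)|$, and $\|u\|_2<\delta$.
So $\Psi(\zeta)=\gamma$ once $C\delta<1$.

By Lemmas~\ref{lem:frozen} and~\ref{lem:psi}, each substitution into the fixed point equation improves the target of $\gamma\mapsto\zeta(\gamma)$ by half a derivative, until $Z_s$ is reached.
\end{proof}

The real parts of the sets $U$ cover $W_3(S^1,M)$.
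We refer to them, with their maps $\zeta$, as our \emph{charts}.
On smooth loops they are genuine charts for $LM$, with values in $Z_\infty$.

\subsection{Frames and Transition Maps}

We need one regularity statement.

\begin{lemma}\label{lem:reg}
Let $\gamma$ be Lipschitz with $|\gamma-\gamma_*|<\epsilon$, let $G$ be a continuous loop of invertible matrices, and let $N\ge J$.
Let $(a_j)_{j>N}$ be admissible with limit $G^{-1}v(\gamma)$.
If $w\in L^2$ and $h=\sum_{j>N}a_jQ_jSw$ lies in $H$, then
$\|w\|_H\le C(\|h\|_H+\|w\|_0)$.
Here $C$ depends only on the chart, on $N$, and on bounds for $\operatorname{Lip}(\gamma)$, $|G|$ and the admissibility constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:para}, deleting the levels of $w$ below $N$ changes $h$ by at most $C\|w\|_0$ in $H$.
So we may work with loops having no level below $N$.
On these, $D_G\sum_ja_jQ_jS$ differs from $\cD_\gamma(0,\cdot)$ by a minor operator.
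The second component of $\cD_\gamma^{-1}D_Gh$ is therefore $h'=w+Rw$, where $R$ is bounded $L^2\to W_{1/2}$ and $H\to H_{1/2}$, and $\|h'\|_H\le C\|h\|_H$.
Choose $N'\ge N$ so that $Q_{>N'}R$ has norm at most $1/2$ on both $L^2$ and $H$.
Then
\[
 w=(1+Q_{>N'}R)^{-1}(h'-Q_{\le N'}Rw),
\]
and the Neumann series converges in $H$.
\end{proof}

\begin{proposition}\label{prop:frames}
\begin{enumerate}
\item For real $\zeta\in Z_3$ in the image of a chart, with $\gamma=\Psi(\zeta)$, there is a factorisation $d\Psi(\zeta)=G(\zeta)\Pi(\zeta)$.
The map $G$ is smooth into $C^1(S^1,\gl_n)$, and on $Z_\infty$ it is smooth into $L\gl_n$.
The operators $\Pi(\zeta)$ restrict to a smooth family of isomorphisms $Z_H\to H$.
They differ from $(\dot p,\dot u)\mapsto D_{G^{-1}v(\gamma)}S\dot u$ by a smooth family of Hilbert--Schmidt operators.
\item If $u$ and $\tilde u$ belong to two charts, then $u-\tilde u$ is a smooth map from their overlap in $W_3(S^1,M)$ to $H$.
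\end{enumerate}
\end{proposition}

\begin{proof}
Both parts rest on a linear recursion
\begin{equation}\label{eq:lin}
 e_j=A_je_{j-1}+B_jQ_jSw\qquad(j>N).
\end{equation}
For (1), differentiate \eqref{eq:rec} in the direction $(\dot p,\dot u)$.
This gives \eqref{eq:lin} with $N=J$, $e_N=\dot p$ and $w=\dot u$, where $A_j$ and $B_j$ are the values of $\partial_y\mu$ and $\partial_c\mu$ at $(t,\gamma_{j-1},c_j)$.

For (2), let $\gamma$ vary in a small complex $W_3$-neighbourhood of a loop in the overlap.
Let $\gamma_j$ and $\tilde\gamma_j$ be the two sequences converging to $\gamma$.
The change of fibre coordinates is holomorphic near the graph of that loop, and on $\Sigma_{j+1}$ the point $\tilde\gamma_j(t)$ is within $C2^{-j}$ of $\gamma(\re t)$.
So for $j\ge N$, with $N$ large, we can write $\tilde\gamma_j$ in the first coordinates.
There it stays in $\Omega$, has bounded derivative, and still satisfies \eqref{eq:rec}.
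Subtraction gives \eqref{eq:lin} with $e_j=\gamma_j-\tilde\gamma_j$ and $w=u-\tilde u$, where $A_j$ and $B_j$ are the averages of $\partial_y\mu$ and $\partial_c\mu$ over the segment from $(\tilde\gamma_{j-1},\tilde c_j)$ to $(\gamma_{j-1},c_j)$.

In both cases $\mu(t,y,0)=y$ and \eqref{eq:cj} give $|A_j-1|\le C2^{-3j/2}$ and $|A_j'|\le C2^{-j/2}$ on $\Sigma_j$.
As $N$ is large, the products $G_j=A_j\dotsm A_{N+1}$ and their inverses are admissible sequences, with limits $G$ and $G^{-1}$.
Hence $a_j=G_j^{-1}B_j$ is admissible with limit $G^{-1}v(\gamma)$, with a constant uniform in $\gamma$.
Solving \eqref{eq:lin} gives
\begin{equation}\label{eq:solve}
 \lim_je_j=G\Bigl(e_N+\sum_{j>N}a_jQ_jSw\Bigr).
\end{equation}

In (2) the left-hand side is zero.
The loop $e_N$ is holomorphic and bounded on a fixed strip, hence bounded in $H$.
By Lemma~\ref{lem:reg}, $u-\tilde u$ is bounded in $H$.
It is therefore holomorphic into $H$.

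In (1) the left-hand side is $d\Psi(\dot p,\dot u)$, and we define $\Pi$ by the bracket.
On $\Sigma_j$ we have $|G_j-G_{j-1}|\le C_s2^{j/2-sj}\|u\|_s$.
By Cauchy's estimate, $G$ is holomorphic from $\cB\cap Z_{m+2}$ to the $C^m$ loops, for every $m$.
By Lemma~\ref{lem:para}, the difference between $\Pi$ and $D_{G^{-1}v(\gamma)}S$ is a bounded, and hence holomorphic, family of operators $Z_H\to H_{3/4}$.
So by Lemma~\ref{lem:frozen}, $\Pi$ is a compact perturbation of the isomorphism $D_{G^{-1}}\cD_\gamma\colon Z_H\to H$.
It is injective because $\Psi$ has a smooth left inverse, and so it is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:E}
The spaces $E_\gamma=\{X\in T_\gamma LM:du(X)\in H\}$ do not depend on the chart.
They form a Hilbert bundle whose inclusion in $TLM$ is nuclear and locally equivalent with structure group $\gl_\res$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:frames}(2), the derivatives of the changes of chart restrict to smooth families of isomorphisms between the spaces $Z_H$.
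So $E$ is a well-defined Hilbert bundle.
By part~(1), $E_\gamma=G\cdot H$, and the frames $G$ trivialise $E$ and $TLM$ simultaneously, the latter with structure group $L\gl_n$.
A transition function between two such frames is a matrix loop $g$ which acts as an automorphism of $H$, smoothly in $\gamma$.
Applying $g^{\pm1}$ to constant loops shows that $g$ is a smooth map into $\gl_n(H)$.
Now use Proposition~\ref{prop:mult}.
\end{proof}

\section{The Global Case}\label{sec:global}

We now replace the local maps $u$ by a single local diffeomorphism which differs from each of them by a map into $H$.

Choose a smooth partition of unity $(\rho_\alpha)$ on the Hilbert manifold $W_3(S^1,M)$, subordinate to our charts, and put $F=\sum_\alpha\rho_\alpha u_\alpha$.
On every chart $F-u$ is a smooth map into $H$.
Put
\[
 Y=W_3(S^1,\R^{3n}),\qquad\hL=F^{-1}(Y).
\]
By Lemma~\ref{lem:psi} and Proposition~\ref{prop:frames}(2), our charts make $\hL$ a Hilbert manifold modelled on the spaces $Z_3$.
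It is separable and metrisable, since $\gamma\mapsto(\gamma,F(\gamma))$ embeds it topologically in $W_3(S^1,M)\times Y$.
By Proposition~\ref{prop:chart} it contains $W_4(S^1,M)$, and the inclusion is continuous.
The bundle $E$, its frames $G$, and its transition functions $g\in\gl_n(H)$ extend over $\hL$, by the proof of Corollary~\ref{cor:E}.
The map $F\colon\hL\to Y$ is smooth, and it is Fredholm because $H\to Y$ is compact.

\subsection{The Index}

Let $\gl_c$ denote the group of invertible operators which differ from the identity by a compact operator.
Call a continuous Fredholm morphism between Hilbert bundles \emph{trivial} if it differs from an isomorphism by a continuous family of compact operators.
A morphism is trivial if and only if a parametrix is.
Over a metrisable base, triviality is unchanged by homotopies of the bundles and of the morphism.
Indeed, the bundles are products because the general linear group of Hilbert space is contractible \cite{Kui}, and one then lifts the homotopy through the fibre bundle $\gl\to\gl/\gl_c$.

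\begin{proposition}\label{prop:index}
There is a continuous bundle isomorphism $A\colon T\hL\to\hL\times Y$ such that $A-dF$ is compact.
\end{proposition}

\begin{proof}
We first show that $dF\colon E\to H$ is trivial.
By Proposition~\ref{prop:frames}(1), in the frame $G$ it has the parametrix $D_{G^{-1}v(\gamma)}S$.
Conjugation by $\Lambda$ turns this into
\[
 \Xi=\sum_\omega D_{G^{-1}v_\omega(\gamma)}S^0_\omega,\qquad S^0_\omega\psi_I=\psi_{I\omega}.
\]
Let $E^\theta$ be the bundle with fibre $L^2$ and transition functions $\Lambda^\theta g\Lambda^{-\theta}$.
By Proposition~\ref{prop:mult} these form a bundle over $\hL\times[0,1]$, whose transition functions equal $D_g$ modulo compact operators.
The operators $\Xi$ transform by $D_g$, so a partition of unity patches them to a Fredholm morphism into this bundle.
As $E^1\cong E$, it is enough to prove triviality for $E^0$, whose fibre is the space of $L^2$-sections of $\gamma^*TM$.

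Let $\cP_t\colon T_{\gamma(0)}M\to T_{\gamma(t)}M$ be parallel transport, for $t\in\R$.
Define $\cU\colon L^2(S^1,T_{\gamma(0)}M)\to E^0_\gamma$ by
\[
 \cU(\psi_Iw)(t)=2^{j/2}\sum_{l\in\Z}\psi\bigl(2^j(t+l-t_I)\bigr)\cP_{t+l}w,
\]
and on constants by the same formula with $\varphi(t+l)$.
It is an isometry, because $\cP_{t+l}=\cP_t\cP_1^l$ and the wavelets on $\R$ are orthonormal.
To see that it is onto, complexify.
The fibre has an orthonormal basis of sections $e^{2\pi i\nu t}\cP_tw$, with $w$ a unit eigenvector of $\cP_1$.
The inner product of such a section with $\cU(\psi_Iw)$ has modulus $2^{-j/2}|\hat\psi(2^{-j}\nu)|$, and with $\cU(w)$ modulus $|\hat\varphi(\nu)|$.
By \eqref{eq:parseval} the section lies in the image.

The function $b(t)=G(t)^{-1}\cP_t$ is Lipschitz on $\R$, so $\|(G^{-1}\cU-D_b)(\psi_Iw)\|_0\le C2^{-|I|}|w|$, locally uniformly in $\gamma$.
Thus $G^{-1}\cU-D_b$ is Hilbert--Schmidt, and it is continuous in $\gamma$ by dominated convergence.
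So $\cU$ is a continuous bundle isomorphism.
Modulo compact operators it turns our morphism into
\[
 \sum_\omega D_{\tilde v_\omega}S^0_\omega,\qquad\tilde v_\omega(t)=\cP_t^{-1}v_\omega(\gamma(t)),\quad t\in[0,1].
\]
Now replace $\tilde v_\omega(t)$ by $\tilde v_\omega(\theta t)$ and let $\theta$ decrease to $0$.
The operators remain Fredholm by the proof of Lemma~\ref{lem:frozen}, which only compares points that are close in the interval $[0,1]$.
At $\theta=0$ the kernel is the space $\R^{3n}$ of constants.
A complement to the image consists of level $0$ together with the $\eta$-part of level $1$.
This is the fibre of $TM\oplus TM\oplus\eta=\xi\oplus\eta\oplus\eta$ at $\gamma(0)$.
Mapping the kernel onto it by $\tau$ gives an isomorphism.

We have shown that $dF+C\colon E\to H$ is an isomorphism for some continuous compact $C$.
In each chart, $C$ can be locally approximated by finite rank operators which extend continuously to $Z_3$.
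Patching these, we may assume that $C$ extends to a continuous map $T\hL\to H$.
Put $A=dF+C$.
In a chart $A(\dot p,\dot u)-\dot u$ always lies in $H$.
So $A$ induces a bijection $Z_3/Z_H\to Y/H$ as well as a bijection $Z_H\to H$, and it is an isomorphism.
\end{proof}

\subsection{Removing the Singularities}

Let $K\subseteq\hL$ be compact.
A \emph{formal solution} over $K$ is a continuous isomorphism $T\hL|_K\to K\times Y$ which differs from $dF$ by compact operators.
A \emph{modification} of $F$ is a map $F+k$, where $k$ is a smooth map from $\hL$ to a finite dimensional subspace of $H$.
It is \emph{good} on $K$ if its derivative is a formal solution over $K$ and is homotopic to $A$ through formal solutions.

\begin{proposition}\label{prop:runge}
Let $K\subseteq K'$ be compact and let $F'$ be a modification which is good on $K$.
Then there is a modification which is good on $K'$ and agrees with $F'$ near $K$.
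\end{proposition}

\begin{proof}
The group $\gl_c$ is open in an affine Banach space, so Borsuk's homotopy extension theorem applies to maps into it.
Hence there is a formal solution $A'$ over $K'$, homotopic to $A$, which equals $dF'$ over $K$.
The difference $A'-dF'$ is compact and vanishes over $K$.
It is therefore a uniform limit over $K'$ of finite sums $\sum_iy_i\rho_i\,d\phi_i$, where $y_i\in H$ and the $\rho_i$ and $\phi_i$ are smooth functions on $\hL$ which vanish near $K$.
To see this, cover the set where its norm is at least a given positive number by finitely many small coordinate balls away from $K$, approximate on each by a constant finite rank operator, and cut off.

So we may assume that $A'=dF'+\sum_iy_i\rho_i\,d\phi_i$.
By induction it suffices to replace a single term $y\rho\,d\phi$ by an exact term $dk$, with $k$ vanishing near $K$, within the homotopy class of formal solutions.

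Let $e$ run through an orthonormal sequence in $Y$ which lies in $H$, and put
\[
 \ell=\langle\,\cdot\,,e\rangle_Y,\qquad a=\rho y,\qquad\alpha=d\phi\circ(A')^{-1},\qquad k=\phi e-\ell(F)a .
\]
The vectors $e$ tend weakly to zero, the set $K'$ is compact, and $A'-dF$ is a continuous family of compact operators.
Hence $\ell(F)$, $\ell(a)$, $\alpha(e)$ and $\|\ell\circ(dF-A')\|$ tend to zero uniformly on $K'$.
Since $\ell(e)=1$, it follows that
\begin{align*}
 A'-a\,d\phi+dk&=(1-a\otimes\alpha+e\otimes\alpha-a\otimes\ell)A'+o(1)\\
 &=(1-a\otimes\ell)(1+e\otimes\alpha)A'+o(1).
\end{align*}
Once $|\ell(a)|$ and $|\alpha(e)|$ are at most $1/2$, the operators $1-\theta a\otimes\ell$ and $1+\theta e\otimes\alpha$ have uniformly bounded inverses for $\theta\in[0,1]$.
So for $e$ far enough along the sequence the left-hand side is a formal solution homotopic to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
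Let $K_0=\emptyset$, and for $m\ge1$ let $K_m$ be the set of loops in $M$ whose norm in $W_5(S^1,\R^d)$ is at most $m$.
This is compact in $W_4(S^1,M)$, hence in $\hL$.
Starting from $F_0=F$, Proposition~\ref{prop:runge} gives modifications $F_m$, good on $K_m$, with $F_{m+1}=F_m$ near $K_m$.
Every smooth loop has a neighbourhood in $LM$ contained in some $K_m$.
So the sequence is locally eventually constant on $LM$, and defines a smooth map $\Phi\colon LM\to L\R^{3n}$.

Near a given loop, $\Phi$ agrees with a map $F_m$ which is a local diffeomorphism of Hilbert manifolds there.
In a chart $F_m(\zeta)=u+k(\zeta)$, where $k$ is smooth from an open subset of $Z_3$ to $H$.
The local inverse $y\mapsto\zeta(y)$ thus satisfies $u=y-k(\zeta(y))$.
This equation shows that it restricts to a smooth map from an open subset of $L\R^{3n}$ to $Z_\infty$, and that its derivative restricts to a smooth family of isomorphisms $H\to Z_H$.

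Hence $\Phi$ is a local diffeomorphism, and $d\Phi$ identifies the bundle $E$ of Corollary~\ref{cor:E} with the constant bundle $H$.
The pull-back of the inner product of $H$ is the required flat structure.
\end{proof}

\begin{proposition}\label{prop:pol}
The flat inner product reduces the structure group of $E$ from $\gl_\res$ to its orthogonal subgroup $O_\res$.
As a topological $\gl_\res$-bundle, $E$ is isomorphic to the usual $L^2$-completion of $TLM$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mult}, the bundles $E^\theta$ form a homotopy of $\gl_\res$-bundles, which proves the second statement.

For the first we compute on $H$, modulo smooth families of Hilbert--Schmidt operators.
The inclusion $Z_H\to Z_3$ is Hilbert--Schmidt.
So by Proposition~\ref{prop:frames}(1), the inverse of $d\Phi$ in the frame $G$ is $\sum_\omega D_{b_\omega}S_\omega$, where $b_\omega=G^{-1}v_\omega(\gamma)$.
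For Lipschitz $b$ the operator $D_b$ commutes with $S_\omega$ and $S_\omega^*$ modulo Hilbert--Schmidt operators, bounded by the Lipschitz norm.
The inverse of the Gram operator of the inner product is therefore
$\sum_{\omega,\omega'}D_{b_\omega b_{\omega'}^*}S_\omega S_{\omega'}^*$.
As $\tau$ is an isometry, for each $x\in M$ the operator $\sum_\omega v_\omega(x)S_\omega$ is a partial isometry whose image contains all levels from $2$ onwards.
Comparing rows, the last sum equals $D_q$ up to finite rank, where $q=(G^*G)^{-1}$ is a smooth loop.
By Proposition~\ref{prop:mult} the Gram operator lies in $\gl_\res$.
Its inverse square root turns our frames into orthogonal ones.
\end{proof}

\section{The Equivariant Case}\label{sec:equiv}

In this section $M$ is closed and orientable, and we prove Theorem~\ref{th:equiv}.
Invariance means that each rotation of loops induces an isometric automorphism of $E$.

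\subsection{A Factorisation}

Fix $r>1$.
For $u=\sum u_kz^k$ put $\Delta u=\sum r^ku_kz^k$, and let $\cO$ be the Fr\'echet space of those $u\in L\C^n$ with $\Delta u\in L^2$.
Its real elements form the Hilbert space $L^2_r\R^n$ of \cite{St2}, with weights $r^{|k|}$, whose inclusion in $L\R^n$ is nuclear.
Define a real linear projection of $L\C^n$ onto $L\R^n$ by
\[
 Pu=\re u_0+2\re\sum_{k>0}u_kz^k .
\]
Then $u-Pu$ has no positive Fourier coefficients, and $P$ maps $\cO$ continuously to $L^2_r\R^n$.

\begin{lemma}\label{lem:fact}
Near any point of $L\gl_n(\C)$ there is a smooth map $a\mapsto g\in L\gl_n(\R)$ such that $b=ag$ extends holomorphically to $|z|>1$ with invertible values.
The restriction of $b$ to each circle $|z|=R\ge1$ is smooth in $a$.
\end{lemma}

\begin{proof}
The group $L\gl_n(\C)$ is generated by exponentials and $\operatorname{diag}(z,1,\dotsc,1)$, so the holomorphic maps $\C^*\to\gl_n(\C)$ are dense in it.
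Multiplying on the left by one of them, we may assume that $\|a-1\|<1/8$ for the norm $\sum|u_k|$.
For each $s$ the same inequality then holds, locally in $a$, for the submultiplicative norm $\sum(1+\delta|k|)^s|u_k|$ with $\delta$ small.
In all these norms $\|P\|\le2$.
So the equation $g=1-P((a-1)g)$ has a real smooth solution, given by a Neumann series and smooth in $a$.
It satisfies $\|g-1\|\le1/3$ and $\|ag-1\|\le1/2$.
As $P(ag)=1$, the loop $ag$ has no positive coefficients.
It therefore extends to $|z|>1$ and stays within $1/2$ of the identity.
\end{proof}

\subsection{Existence}

Let $\cV$ be a flat complex bundle isomorphic to $TM\otimes\C$.
Give it a Hermitian metric, parallel if $\cV$ is unitary.

\begin{lemma}
There is a closed $\cV$-valued $1$-form $\Theta$ on $M$ whose complex linear extension $TM\otimes\C\to\cV$ is an isomorphism.
\end{lemma}

\begin{proof}
We look for $\Theta=\nabla f$, with $f$ a section of $\cV$.
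Gromov's theorem \cite[\S2.4.3]{Gro} says that an open ample first order relation on sections of a bundle has a solution if it has a formal solution.
Our relation is open, and an isomorphism $TM\otimes\C\cong\cV$ is a formal solution.
If $\nabla f$ is prescribed on a hyperplane of $T_xM$, its permitted values on a transverse vector form either the empty set or the complement of a complex hyperplane.
The latter is connected and its convex hull is everything, so the relation is ample.
\end{proof}

For a loop $\gamma$, pull $\gamma^*\cV$ back along the radial projection $\C^*\to S^1$.
The result is a flat, hence holomorphic, bundle with a Hermitian metric.
Let $E_\gamma$ consist of those $X\in T_\gamma LM$ for which $\Theta(X)$ extends holomorphically to $1<|z|<r$ with square integrable boundary values, and give it the norm \eqref{eq:norm}.
This definition is invariant under rotation.

\begin{proposition}\label{prop:exist}
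This is an involutive, nuclear, locally equivalent co-Riemannian structure with structure group $\gl_\res$.
If $\cV$ is unitary then it has a Levi-Civita connection, which is a $\gl_\res$-connection.
If $M$ is flat, $\cV=TM\otimes\C$, and $\Theta$ is the inclusion, then it is flat.
\end{proposition}

\begin{proof}
Work in the exponential chart about a loop $\gamma_0$, with a frame of $\gamma_0^*TM$.
Parallel transport along short geodesics identifies $\gamma^*\cV$ with $\gamma_0^*\cV$ as a flat bundle.
A logarithm of the monodromy provides a holomorphic frame of the latter over $\C^*$.
As $\Theta$ is closed, it has a primitive $f(t,\cdot)$ on a ball about $\gamma_0(t)$, vanishing at the centre.
Put $F(\gamma)(t)=f(t,\gamma(t))$.
Then $\Theta(X)=dF(X)=a_\gamma X$, where $a_\gamma\in L\gl_n(\C)$, and
\[
 E=dF^{-1}(\cO),\qquad\langle X,X'\rangle=(dF(X),dF(X')),\qquad(u,u')=\re\int\langle m\Delta u,\Delta u'\rangle\,dt .
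\]
Here $m$ is a loop of positive matrices, smooth in $\gamma$, and independent of $\gamma$ if $\cV$ is unitary.

Write $a_\gamma g=b$ as in Lemma~\ref{lem:fact}.
Multiplication by $b^{\pm1}$ preserves $\cO$, and $\Delta(bu)=\Delta b\,\Delta u$.
Hence $E_\gamma=g\cdot L^2_r\R^n$, and in the frame $g$ the inner product is smooth in $\gamma$ and equivalent to the standard one.
A transition function between two such frames is a real loop of the form $b^{-1}cb'$, where $c$ is a holomorphic change of frame over $\C^*$, locally independent of $\gamma$.
By reflection it is holomorphic on $\C^*$, so its Fourier coefficients are $O(R^{-|k|})$ for every $R$, smoothly in $\gamma$.
On $L^2_r\C^n$ the operator $z^k$ has norm at most $r^{|k|}$, and its commutator with $\cJ$ has rank at most $n(|k|+1)$.
So the transition functions act through $\gl_\res$.

A vector field $X$ is a smooth section of $E$ if and only if $dF(X)$ is smooth into $\cO$.
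Since $dF([X,X'])=X(dF(X'))-X'(dF(X))$, the structure is involutive.

Let $\cV$ be unitary.
Define $\pr\colon\cO\to E_\gamma$ by $\langle\pr u,X\rangle=(u,dF(X))$.
For $u\in L\C^n$ put $\sigma u=gP(b^{-1}u)$.
Then $u-dF(\sigma u)=b(1-P)b^{-1}u$ lies in $\cO$, so we may define
\[
 \varpi u=\sigma u+\pr\bigl(u-dF(\sigma u)\bigr),\qquad\nabla_XX'=\varpi\bigl(X(dF(X'))\bigr).
\]
The map $\varpi$ is smooth in $\gamma$, is a left inverse of $dF$, and agrees with $\pr$ on $\cO$.
Being a left inverse makes $\nabla$ a torsion-free connection.
Agreement with $\pr$ makes $\nabla$ preserve $E$ and, as $m$ is constant, its inner product.
In the frame $g$ the connection form on $L^2_r\R^n$ is $(\Delta^*q\Delta)^{-1}\Delta^*q'\Delta$, where $q=(\Delta b)^*m\,\Delta b$ and $q'=(\Delta b)^*m\,\Delta(db)$ are smooth matrix loops.
As $\Delta$ and $\Delta^*$ commute with $\cJ$, this lies in the Lie algebra of $\gl_\res$.

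In the flat case the exponential map is affine, so neither $a_\gamma$ nor $m$ depends on $\gamma$.
\end{proof}

\subsection{Obstructions}

We begin with a standard compactness argument.

\begin{lemma}\label{lem:limit}
Suppose that a complex vector bundle over $M$ has Hermitian metrics $g_k$ and connections $\nabla^k$ such that, measured by $g_k$, the tensors $\nabla^kg_k$ are uniformly bounded and the curvatures tend uniformly to zero.
Then it has a flat connection, which can be taken unitary if every $\nabla^k$ is.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many small convex balls.
On each, transport a $g_k$-orthonormal frame radially from the centre.
By the first hypothesis the Gram matrices of these frames, and their inverses, are uniformly bounded.
So are the transition functions and their inverses.
In a radial frame the connection form is an integral of the curvature, so it tends to zero.
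Hence so do the derivatives of the transition functions.
A subsequence of these cocycles therefore converges uniformly to a constant cocycle, which is unitary if the connections are.
Uniformly close cocycles define isomorphic bundles, as one sees by patching identity maps with a partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Proposition~\ref{prop:exist} proves existence.
Conversely, let $E$ be any invariant co-Riemannian structure.
Over the constant loops, let $N_k\subseteq TLM|_M$ be the bundle of Fourier modes of frequency $\pm k$.
Then $N_0=TM$, and for $k\ge1$ rotation makes $N_k$ a complex bundle isomorphic to $TM\otimes\C$.

For $x\in M$ the circle acts on $E_x$ by isometries.
The action is continuous when tested against functionals from $T_x^*LM$, which are dense, so it is strongly continuous.
The Fourier projections therefore act on $E_x$ as orthogonal projections, and by density $N_k\subseteq E$.
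It is a smooth subbundle, being the orthogonal complement of the kernel of the smooth surjection $E|_M\to N_k$.
So it inherits a metric $g_k$, which is Hermitian for $k\ge1$.
The unit vectors of $E|_M$ are bounded in every $C^m$-norm, and elements of $N_k$ have pure frequency $k$.
Consequently
\begin{equation}\label{eq:small}
 \text{the unit vectors of $N_k$ tend uniformly to zero in $TLM$ as $k\to\infty$.}
\end{equation}

Suppose that there is a Levi-Civita connection.
By uniqueness it is invariant, so along $M$ it restricts to a metric connection on each $N_k$, which is unitary for $k\ge1$.
If it is flat then $g_0$ is a flat metric on $M$, which proves (3).
In general, for $X,X'\in T_xM$ and $y\in N_k$, the Bianchi identity gives
\[
 R(X,X')y=-R(X',y)X-R(y,X)X' .
\]
The right-hand side is computed by the curvature of $E$, so it is continuous from $y\in TLM$ to $E$.
By \eqref{eq:small} the curvature of $N_k$ tends to zero, and Lemma~\ref{lem:limit} proves (2).

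Finally, suppose only that $E$ is involutive.
For a function $\phi$ on $M$ put $\bar\phi(\gamma)=\int\phi(\gamma(t))\,dt$.
Its gradient is an invariant section of $E$, which restricts along $M$ to the $g_0$-gradient of $\phi$.
Choose functions $\phi_i$ and $1$-forms $\alpha_i$ on $M$ such that $X=\sum_i\alpha_i(X)\grad\phi_i$ for every vector field $X$ on $M$.
Then
\[
 \tilde X=\sum_i\overline{\alpha_i(X)}\,\grad\bar\phi_i
\]
is an invariant section of $E$ extending $X$.
For a local section $y$ of $N_k$, with $k\ge1$, put $\nabla^k_Xy=[\tilde X,\tilde y]|_M$, where $\tilde y$ is a local section of $E$ extending $y$.
As $\tilde X$ is tangent to $M$, this does not depend on $\tilde y$.
By invariance it lies in $N_k$ and is complex linear in $y$.
It is tensorial in $X$, because the differential of an invariant function vanishes on $N_k$.
So $\nabla^k$ is a connection.

In a local trivialisation of $E$, involutivity lets us write $[\tilde X,h]=\tilde Xh+\Gamma_Xh$, where $\Gamma_X(\gamma)$ is a linear operator on the fibre.
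It has closed graph, since the inclusion in $TLM$ is injective, so it is bounded.
By the Banach--Steinhaus theorem it is bounded locally uniformly in $\gamma$.
Hence $\nabla^kg_k$ is bounded independently of $k$.
By the Jacobi identity the curvature of $\nabla^k$ sends $y$ to $[Z,\tilde y]$, where
\[
 Z=[\tilde X,\tilde X']-\widetilde{[X,X']}
\]
is a smooth section of $E$ which vanishes on $M$.
So it sends $y$ to $-dZ(y)$, and $dZ$ is continuous from $TLM|_M$ to $E$.
By \eqref{eq:small} the curvature tends to zero, and Lemma~\ref{lem:limit} proves (1).
\end{proof}

\end{document}
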